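\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\N}{\mathbb{N}_0}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ld}{\underline{d}}
\newcommand{\ud}{\overline{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hX}{\hat X}
\newcommand{\hmu}{\hat\mu}

\begin{document}
\title[Entropy of scrambled sets]{Topological entropy of distributionally scrambled sets with applications to hereditary shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest possible entropy of a distributionally scrambled set is determined for every dynamical system of topological entropy $h>0$. Among scrambled sets whose pairs stay close with lower density $p<1$ and upper density $q$, the supremum of the Bowen entropy is $(1-q)h$ and that of the packing entropy is $(1-p)h$. If there is an ergodic measure of maximal entropy, then one Cantor set attains both values. It follows that a hereditary shift has positive entropy if and only if it has a DC$2$-scrambled Cantor set of full packing dimension, if and only if it has a DC$3$-scrambled Cantor set of full Hausdorff dimension. A non-proximal hereditary shift has a DC$1$-scrambled Cantor set of positive packing dimension, but not always one of full packing dimension. Li--Yorke scrambled sets of large Bowen entropy, known before under the continuum hypothesis, are obtained without it.
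\end{abstract}

\section{Introduction}

A subshift is \emph{hereditary} if lowering symbols in any of its points again gives a point of the subshift. Spacing shifts and beta shifts are the standard examples. Kwietniak \cite{Kw} proved that for a hereditary shift positive entropy, failure of unique ergodicity, DC$2$ chaos and DC$3$ chaos are the same condition, and that DC$1$ chaos is equivalent to non-proximality. In these statements chaos means the existence of an uncountable scrambled set, and the value of the entropy plays no role. We show that this value is exactly the size of the largest scrambled sets, and that this fact needs no heredity.

For two points $x,y$ of a dynamical system $(X,f)$ consider the times at which their orbits are $t$-close. Let $\Phi(x,y)$ and $\Phi^*(x,y)$ be the limits, as $t\to0$, of the lower and upper densities of these times. For $0\le p\le q\le1$ with $p<1$, call a set \emph{$(p,q)$-scrambled} if all its pairs of distinct points are proximal and have $\Phi=p$ and $\Phi^*=q$. Every such set is Li--Yorke scrambled, and it is DC$2$-scrambled when $q=1$. We measure it by the Bowen entropy $h^B$ and the packing entropy $h^P$. In a subshift these are the Hausdorff and packing dimensions, up to a constant factor.

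The main result (Theorem~\ref{thm:main} and Corollary~\ref{cor:sup}) says that in every system with entropy $h(f)\in(0,\infty]$, and for all $p,q$ as above,
\[
\sup_S h^B(S)=(1-q)\,h(f),\qquad \sup_S h^P(S)=(1-p)\,h(f),
\]
where $S$ runs over the $(p,q)$-scrambled sets. More precisely, for an ergodic measure $\mu$ of positive entropy, every Borel set of positive measure contains a $(p,q)$-scrambled Cantor set with $h^B\ge(1-q)h_\mu(f)$ and $h^P\ge(1-p)h_\mu(f)$. So in a subshift both suprema are attained. For hereditary shifts this gives a sharp quantitative form of the equivalences of \cite{Kw} (Theorem~\ref{thm:hereditary}). It also separates DC$2$ from DC$3$: a DC$2$-scrambled set always has Hausdorff dimension zero, while a DC$3$-scrambled set can have full Hausdorff dimension. Theorem~\ref{thm:dc1} gives a lower bound for the size of DC$1$-scrambled sets, and Theorem~\ref{thm:nodc1} shows that the DC$1$ analogue of the main result is false.

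Let us compare this with earlier work. Positive entropy implies Li--Yorke chaos by \cite{BGKM} and DC$2$ chaos by Downarowicz \cite{D}. Downarowicz and Lacroix \cite{DL} improved the latter to uniform DC$1\frac12$ chaos, which in our terms is an uncountable uniformly $(0,1)$-scrambled set. Huang, Li and Ye \cite{HLY} proved a version for tuples. These theorems provide uncountable sets, Cantor sets or countable unions of Cantor sets, without an estimate of their entropy. Our case $(p,q)=(0,1)$ gives uniform DC$1\frac12$ chaos on a set of the largest possible entropy.

The closest quantitative result for general systems that we know is due to Fang, Huang, Yi and Zhang \cite{FHYZ}. For systems of finite positive entropy, and under the continuum hypothesis, they find Li--Yorke scrambled sets of positive Bowen entropy inside closures of stable sets. We do not discuss stable sets, but our case $(p,q)=(0,0)$ gives scrambled Cantor sets of Bowen entropy at least $h_\mu(f)$ with neither assumption. In the full shift, Xiong \cite{X} constructed Li--Yorke scrambled sets of full Hausdorff dimension, and Yuan, Chen and Lin \cite{YCL} showed that the set of all \emph{pairs} with $\Phi=p$ and $\Phi^*=q$ has Hausdorff dimension $2-q$. For irreducible shifts of finite type, Lin, Chen and Zhou \cite{LCZ} showed that the points forming a DC$2$ pair with a \emph{given} point make up a set of zero Bowen entropy and full packing entropy. The last two results do not ask for mutually scrambled points.

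The proof rests on Austin's weak Pinsker theorem \cite{A}, which supplies independent Bernoulli coordinates. We freeze some of them to bring orbits together and leave most of the others free to carry the entropy. In the remaining ones we write random labels of the beginning of the free data, and this separates all pairs at once. Recording the beginning of a sequence at later places is an idea of Xiong \cite{X}, and alternating between longer and longer time intervals is standard, see \cite{D,Kw}.

\section{Basic notions and conventions}

A \emph{dynamical system} is a continuous map $f$ of a compact metric space $(X,\rho)$ into itself, and $h(f)$ is its topological entropy. Logarithms have base $2$, and $0\cdot\infty=0$. We write $H(\eps)=-\eps\log\eps-(1-\eps)\log(1-\eps)$. Intervals of times consist of integers, and $\N=\{0,1,2,\dots\}$.

The lower and upper densities of $E\subset\N$ are $\ld(E)$ and $\ud(E)$. The set $E$ is \emph{thick} if it contains arbitrarily long intervals. We call it \emph{coarse} if the set of $n$ such that exactly one of $n,n+1$ lies in $E$ has density zero. Coarse sets form an algebra containing all sets of density zero. If $E$ is coarse and $R$ is fixed, then $[n-R,n+R]\subset E$ for all $n\in E$ outside a set of density zero.

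For $x,y\in X$ and $t>0$ put $C_t(x,y)=\{n\in\N:\rho(f^nx,f^ny)<t\}$ and
\begin{align*}
F_{xy}(t)&=\ld(C_t(x,y)), & \Phi(x,y)&=\lim_{t\to0^+}F_{xy}(t),\\
F^*_{xy}(t)&=\ud(C_t(x,y)), & \Phi^*(x,y)&=\lim_{t\to0^+}F^*_{xy}(t).
\end{align*}
The pair $(x,y)$ is \emph{proximal} if $\liminf_n\rho(f^nx,f^ny)=0$, and \emph{Li--Yorke} if moreover the upper limit is positive. It is DC$1$ if $\Phi^*(x,y)=1$ and $F_{xy}(t)=0$ for some $t>0$. It is DC$2$ if $\Phi(x,y)<\Phi^*(x,y)=1$, and DC$3$ if $F_{xy}<F^*_{xy}$ on some interval. A set with at least two points is \emph{scrambled} of a given type if all its pairs of distinct points are of that type. A system is \emph{chaotic} of that type if it has an uncountable such set.

\begin{definition}
Let $0\le p\le q\le1$ and $p<1$. A set $S$ with at least two points is \emph{$(p,q)$-scrambled} if any two distinct points $x,y\in S$ are proximal, $\Phi(x,y)=p$ and $\Phi^*(x,y)=q$. It is \emph{uniformly} $(p,q)$-scrambled if in addition $\sup\{F_{xy}(t):x,y\in S,\ x\ne y\}\to p$ as $t\to0^+$.
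\end{definition}

Let $\rho_n(x,y)=\max_{0\le i<n}\rho(f^ix,f^iy)$, and let $B_n(x,\eps)$ be the open $\rho_n$-ball. For $S\subset X$ define
\[
M^s_\eps(S)=\lim_{N\to\infty}\inf\sum_i2^{-sn_i},\qquad
P^s_\eps(S)=\lim_{N\to\infty}\sup\sum_i2^{-sn_i}.
\]
The infimum is over countable covers of $S$ by balls $B_{n_i}(x_i,\eps)$ with $n_i\ge N$. The supremum is over disjoint families of closed $\rho_{n_i}$-balls of radius $\eps$ with centres in $S$ and $n_i\ge N$. Let $\mathcal P^s_\eps(S)$ be the infimum of $\sum_kP^s_\eps(S_k)$ over countable covers $(S_k)$ of $S$. The \emph{Bowen entropy} and the \emph{packing entropy} of $S$ are
\[
h^B(S)=\lim_{\eps\to0}\inf\{s:M^s_\eps(S)=0\},\qquad
h^P(S)=\lim_{\eps\to0}\inf\{s:\mathcal P^s_\eps(S)=0\}.
\]
Both are monotone and countably stable, vanish on points, and equal $h(f)$ for $S=X$, see \cite{FH}. We need the following part of the variational principles of Feng and Huang.

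\begin{theorem}[\cite{FH}]\label{thm:FH}
Let $\nu$ be a Borel probability measure carried by a compact set $K\subset X$. If
\[
\lim_{\eps\to0}\liminf_{n\to\infty}-\tfrac1n\log\nu(B_n(x,\eps))\ge s
\]
for $\nu$-almost every $x$, then $h^B(K)\ge s$. The same holds with $\limsup$ in place of $\liminf$ and $h^P$ in place of $h^B$.
\end{theorem}

We also use two structure theorems. The first is due to Austin and the second to Ornstein.

\begin{theorem}[\cite{A,O}]\label{thm:AO}
For every $\eps>0$, every ergodic automorphism of a standard probability space is isomorphic to the direct product of a Bernoulli shift and an automorphism of entropy less than $\eps$. Bernoulli shifts of equal entropy, finite or infinite, are isomorphic.
\end{theorem}

The full shift $\Omega_a=\{0,\dots,a-1\}^{\N}$ carries the metric $\rho(x,y)=a^{-\min\{i:x_i\ne y_i\}}$. We write $x|_n$ for the initial word of length $n$, and $[w]$ for the cylinder of a word $w$. For $S\subset\Omega_a$ we have $\dim_HS=h^B(S)/\log a$ and $\dim_PS=h^P(S)/\log a$, see \cite{FH}. The entropy of a subshift $X$ is denoted by $h(X)$. Every subshift has an ergodic measure of maximal entropy.

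\section{Cantor sets with prescribed times of closeness}

In this section $\mu$ is an ergodic measure for $(X,f)$ with $h=h_\mu(f)\in(0,\infty]$, and $e_0,e_1,\dots$ are positive reals with sum $h$. Put $s_j=e_0+\dots+e_{j-1}$. Let $(\hX,\hmu,T)$ be the natural extension, with factor map $\pi\colon\hX\to X$. It is an ergodic automorphism of entropy $h$. For each $c\ge0$ fix a strictly positive probability vector $P_c$ of entropy $e_c$ on a finite alphabet $\Lambda_c$.

\begin{lemma}\label{lem:split}
There are factor maps $b^c\colon\hX\to(\Lambda_c,P_c)^{\Z}$ and $y_j\colon\hX\to Y_j$, for $c,j\ge0$, such that $(y_j,b^0,\dots,b^j)$ is an isomorphism onto the direct product
\[
Y_j\times(\Lambda_0,P_0)^\Z\times\dots\times(\Lambda_j,P_j)^\Z,
\]
and $b^c$ is a function of $y_j$ whenever $c>j$.
\end{lemma}

\begin{proof}
Consider an ergodic automorphism of entropy greater than $e_c$. By Theorem~\ref{thm:AO} it is a product $Y'\times B$, where $B$ is a Bernoulli shift of entropy greater than $e_c$, and $B$ is the product of a Bernoulli shift $B'$ and $(\Lambda_c,P_c)^\Z$. So the automorphism is the product of the ergodic system $Y'\times B'$ and $(\Lambda_c,P_c)^\Z$. Apply this to $\hX$ with $c=0$ to get $Y_0$, then to $Y_0$ with $c=1$ to get $Y_1$, and so on. This is possible because $Y_j$ has entropy $\sum_{c>j}e_c>e_{j+1}$.
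\end{proof}

We remove an invariant null set from $\hX$, so that all these maps are Borel and equivariant, the stated relations hold everywhere, and each $(y_j,b^0,\dots,b^j)$ is injective. We call $b^c_n(u)$ the \emph{symbol} of $u$ in \emph{channel} $c$ at \emph{time} $n$. The next lemma translates between symbols and distances in $X$.

\begin{lemma}\label{lem:approx}
Let $g$ be a measurable function on $\hX$ with finitely many values, and let $\delta>0$.
\begin{enumerate}
\item For every $j$ there are $R\ge0$ and a Borel set $L$ with $\hmu(L)>1-\delta$ such that $g(u)=g(v)$ whenever $u,v\in L$, $y_j(u)=y_j(v)$, and $b^c_n(u)=b^c_n(v)$ for all $c\le j$ and $|n|\le R$.
\item There are $m\ge0$, $t>0$ and a Borel set $L$ with $\hmu(L)>1-\delta$ such that $g(T^mu)=g(T^mv)$ whenever $u,v\in L$ and $\rho(\pi u,\pi v)<t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\sigma$-algebras generated by $y_j$ and the symbols $b^c_n$ with $c\le j$, $|n|\le R$ increase with $R$ to the whole $\sigma$-algebra. So outside a set of measure less than $\delta$ the function $g$ agrees with a function measurable with respect to one of them. This proves (1).

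The $\sigma$-algebras generated by $\pi\circ T^{-m}$ also increase to the whole $\sigma$-algebra. So for some $m$ and some Borel function $g'$ on $X$ with finitely many values, $g\circ T^m=g'\circ\pi$ outside a set of measure less than $\delta/2$. Choose compact subsets of the level sets of $g'$ with total $\mu$-measure greater than $1-\delta/2$, and let $t$ be smaller than their mutual distances. This proves (2).
\end{proof}

We come to the construction. The sets $J_j$ below are the times at which orbits are close. The set $W$ serves only to make the separation uniform, and may be empty.

\begin{theorem}\label{thm:construction}
Let $A\subset X$ be a Borel set with $\mu(A)>0$. Let $J_1\supset J_2\supset\cdots$ be thick coarse sets with $\ld(J_1)<1$, and let $W$ be coarse. Put
\[
I_j(n)=s_j\,\#\big([0,n)\setminus J_j\big)-e_0\,\#\big(([0,n)\cap W)\setminus J_j\big).
\]
Then $A$ contains a Cantor set $K$ which is a disjoint union of a point $x_*$ and Cantor sets $K_j$, $j\ge j_0$, with the following properties. Give $x_*$ rank $0$ and the points of $K_j$ rank $j$. In \textup{(1)--(3)}, $x$ and $x'$ are distinct points of $K$ and $j$ is the larger of their ranks.
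\begin{enumerate}
\item The pair $(x,x')$ is proximal, and $J_j\setminus C_t(x,x')$ has density zero for every $t>0$.
\item $\ud(C_t(x,x')\setminus J_j)\to0$ as $t\to0^+$.
\item For every $\eta>0$ there is $t>0$, independent of $x$ and $x'$, such that $\ud\big((C_t(x,x')\cap W)\setminus J_j\big)\le\eta$.
\item $h^B(K_j)\ge\liminf_nI_j(n)/n$ and $h^P(K_j)\ge\limsup_nI_j(n)/n$ for all $j\ge j_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1. Typical points.}
For $k\ge1$ partition $X$ into finitely many Borel sets of diameter less than $1/k$, each contained in $A$ or disjoint from $A$. Let $g(u)$ be the cell containing $\pi u$. Apply Lemma~\ref{lem:approx}(1) for each $j\le k$ and intersect the resulting sets. We get $R_k\ge0$ and $L_k$ with $\hmu(L_k)>1-2^{-k}$ such that:
\begin{enumerate}
\item[($*$)] if $j\le k$, and $u,v\in L_k$ have the same $y_j$ and the same symbols in channels $0,\dots,j$ at times $|n|\le R_k$, then $\rho(\pi u,\pi v)<1/k$, and $\pi u\in A$ if and only if $\pi v\in A$.
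\end{enumerate}
By thickness choose $n_1<n_2<\cdots$ with $[n_k-R_k,n_k+R_k]\subset J_k$.

For $c\ge0$ and $\ell\ge1$, Lemma~\ref{lem:approx}(2) gives $m_{c,\ell}$, $t_{c,\ell}$ and a set $L_{c,\ell}$ with $\hmu(L_{c,\ell})>1-1/\ell$ such that:
\begin{enumerate}
\item[($**$)] if $u,v\in L_{c,\ell}$ and $\rho(\pi u,\pi v)<t_{c,\ell}$, then $u$ and $v$ have the same symbols in channels $0,\dots,c$ at all times in $[m_{c,\ell},m_{c,\ell}+\ell)$.
\end{enumerate}
Call $u\in\hX$ \emph{typical} if its forward orbit visits each of the sets $L_k$ and $L_{c,\ell}$ with frequency equal to the measure of that set, and $T^{n_k}u\in L_k$ for all large $k$. Almost every point is typical, by the ergodic theorem and the Borel--Cantelli lemma.

\smallskip
\emph{Step 2. A random family of points.}
For each \emph{level} $j\ge2$ we divide the sites $(c,n)$, with $0\le c\le j$ and $n\in\Z$, into three kinds:
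\begin{itemize}
\item $(c,n)$ is \emph{frozen} if $n\le R_j$ or $n\in J_j$;
\item a site that is not frozen is a \emph{marker} if $c=j$, or if $c=0$ and $n\in W$;
\item all other sites are \emph{free}.
\end{itemize}
Let $\Xi_j$ be the compact space of all assignments $\xi$ of a symbol of $\Lambda_c$ to each free site $(c,n)$, and let $\nu_j$ be the product of the corresponding vectors $P_c$. Channel $1$ has infinitely many free sites, so $\nu_j$ has no atoms. Write $\xi|_n$ for the restriction of $\xi$ to times less than $n$, and put $r(n)=\lfloor\log n\rfloor$.

Let $z$ be a random point with law $\hmu$. For every level $j$, every marker $(c,n)$ of that level and every possible value $w$ of $\xi|_{r(n)}$, let $\zeta(j,c,n,w)$ be a random \emph{label} with law $P_c$. We take $z$ and all the labels independent. For $\xi\in\Xi_j$ let $U_j(\xi)$ be the point of $\hX$, if there is one, with $y_j(U_j(\xi))=y_j(z)$ and
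\[
b^c_n(U_j(\xi))=
\begin{cases}
b^c_n(z)&\text{if $(c,n)$ is frozen},\\
\xi_{c,n}&\text{if $(c,n)$ is free},\\
\zeta(j,c,n,\xi|_{r(n)})&\text{if $(c,n)$ is a marker}.
\end{cases}
\]
Suppose that $\xi$ is also random, with law $\nu_j$ and independent of the rest. Given $z$ and $\xi$, the labels used are independent with laws $P_c$. Hence the prescribed coordinates have the product law of Lemma~\ref{lem:split}. So $U_j(\xi)$ is almost surely defined and has law $\hmu$.

For $c\in\{0,j\}$ let $E_{j,c}$ be the set of times $n$ such that $(c,n)$ is a marker of level $j$. Up to finite sets, $E_{j,j}=\N\setminus J_j$ and $E_{j,0}=W\setminus J_j$. Put $\theta_c=\sum_{\alpha\in\Lambda_c}P_c(\alpha)^2<1$. We claim that almost every choice of $z$ and the labels has the following properties.
\begin{enumerate}
\item[(a)] The point $z$ is typical, and for every $j$ the point $U_j(\xi)$ is defined and typical for $\nu_j$-almost every $\xi$.
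\item[(b)] There is $j_0\ge2$ such that $z\in L_j$ and $\nu_j\{\xi:U_j(\xi)\in L_j\}>1/2$ for all $j\ge j_0$.
\item[(c)] Let $u=U_j(\xi)$, and let $v$ be $z$, or $U_i(\xi')$ with $i<j$, or $U_j(\xi')$ with $\xi'\ne\xi$. Then for $c\in\{0,j\}$ and $\ell\ge1$ the set
\[
G=\big\{n:[n,n+\ell)\subset E_{j,c}\text{ and }b^c_{[n,n+\ell)}(u)=b^c_{[n,n+\ell)}(v)\big\}
\]
has upper density at most $\theta_c^\ell$. This holds for \emph{all} $\xi,\xi'$ for which the points are defined.
\end{enumerate}
Property (a) follows from Fubini's theorem. By Markov's inequality the two conditions in (b) hold for a given $j$ with probability at least $1-3\cdot2^{-j}$, so (b) follows from the Borel--Cantelli lemma.

To prove (c), fix $j,c,\ell$ and the level $i$ of $v$, with $i=0$ for $v=z$. For $n\in E_{j,c}$ the symbol $b^c_n(v)$ is either $b^c_n(z)$ or a label attached to the site $(c,n)$. Indeed, if $c=j>i$, then $b^j(v)=b^j(z)$ by Lemma~\ref{lem:split}. If $c=j=i$, the site is a marker. If $c=0$, then $n\in W$, so the site is not free at any level. Moreover, $b^c_n(v)$ and $b^c_n(u)$ are given by different random variables, unless $i=j$ and $\xi|_{r(n)}=\xi'|_{r(n)}$. Call $n$ \emph{exceptional} in the latter case. For $\xi\ne\xi'$ only an initial finite interval of times is exceptional.

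Which variables are used at times below $N+\ell$ depends only on the restrictions of $\xi$ and $\xi'$ to times below $r(N+\ell)$. The number of pairs of such restrictions is bounded by a polynomial in $N$. Fix one pair. For each non-exceptional $n<N$ with $[n,n+\ell)\subset E_{j,c}$, the event $n\in G$ has probability $\theta_c^\ell$. For $n$ in one residue class modulo $\ell$ these events involve disjoint sets of independent variables. By Hoeffding's inequality, applied in each class, the probability that more than $(\theta_c^\ell+\eps)(N+\ell)$ of the events occur is at most $\ell\exp(-2\eps^2N/\ell)$. The sum of these bounds over all pairs of restrictions and all $N$ is finite. The Borel--Cantelli lemma, applied for rational $\eps>0$, gives (c).

The event $\pi z\in A$ has positive probability. We fix a choice of $z$ and the labels satisfying (a)--(c) and $\pi z\in A$.

\smallskip
\emph{Step 3. The sets $K_j$.}
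Let $j\ge j_0$. By the strong law of large numbers,
\begin{equation}\label{eq:lln}
-\log\nu_j[\xi|_n]=I_j(n)+o(n)
\end{equation}
for $\nu_j$-almost every $\xi$. By (a), (b) and the theorems of Lusin and Egorov, there is a compact set $\Gamma_j\subset\Xi_j$ with $\nu_j(\Gamma_j)>0$ such that:
\begin{itemize}
\item for $\xi\in\Gamma_j$ the point $U_j(\xi)$ is typical and lies in $L_j$, and \eqref{eq:lln} holds;
\item $\pi\circ U_j$ is continuous on $\Gamma_j$;
\item for each $\ell$ the frequency of visits of $U_j(\xi)$ to $L_{j,\ell}$ converges uniformly in $\xi\in\Gamma_j$.
\end{itemize}
Replacing $\Gamma_j$ by the support of $\nu_j|_{\Gamma_j}$, we may assume that it is a Cantor set. Put $K_j=\pi U_j(\Gamma_j)$ and $x_*=\pi z$. By $(*)$ with $k=j$, the set $K_j$ lies in $A$ and within distance $1/j$ of $x_*$.

\smallskip
\emph{Step 4. Closeness.}
Let $u\in U_j(\Gamma_j)$ and $k\ge j$. If $[n-R_k,n+R_k]\subset J_j$ and $T^nu,T^nz\in L_k$, then $(*)$ gives $\rho(f^n\pi u,f^nx_*)<1/k$. Since $J_j$ is coarse and $u,z$ are typical, this applies to all $n\in J_j$ outside a set of upper density at most $2^{1-k}$. Letting $k\to\infty$, we see that $J_j\setminus C_t(\pi u,x_*)$ has density zero for every $t>0$. It also applies to $n=n_k$ for all large $k$, because $J_k\subset J_j$. So $\rho(f^{n_k}\pi u,f^{n_k}x_*)\to0$. As the sets $J_j$ decrease, the triangle inequality gives (1).

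\smallskip
\emph{Step 5. Separation.}
Let $u,v$ be as in (c), with parameters in the sets $\Gamma_i$, $i\ge j_0$. Let $c\in\{0,j\}$, $t=t_{c,\ell}$ and $m=m_{c,\ell}$. Suppose that $n\in C_t(\pi u,\pi v)$, that $T^nu,T^nv\in L_{c,\ell}$, and that $[n+m,n+m+\ell)\subset E_{j,c}$. Then $n+m\in G$ by $(**)$. Since $E_{j,c}$ is coarse and $u,v$ are typical,
\[
\ud\big(C_{t_{c,\ell}}(\pi u,\pi v)\cap E_{j,c}\big)\le\theta_c^\ell+2/\ell.
\]
For $c=j$ this proves (2). For $c=0$ it proves (3), because $t_{0,\ell}$ and $\theta_0$ do not depend on the pair.

The set $E_{j,j}$ has positive upper density, so the same estimate shows that $\pi u\ne\pi v$. Thus the sets $K_j$ are Cantor sets, they are pairwise disjoint, and none contains $x_*$. They converge to $x_*$. Hence $K=\{x_*\}\cup\bigcup_{j\ge j_0}K_j$ is compact and perfect, and each $K_j$ is open and closed in $K$. So $K$ is a Cantor set.

\smallskip
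\emph{Step 6. Entropy.}
Fix $j\ge j_0$ and $\ell\ge10$, and let $t=t_{j,\ell}$. For large $n$, every point of $U_j(\Gamma_j)$ spends at most $2n/\ell$ of the times in $[0,n)$ outside $L_{j,\ell}$. Let $\xi,\xi'\in\Gamma_j$ satisfy $\rho_n(\pi U_j(\xi),\pi U_j(\xi'))<t$. By $(**)$ the set $D$ of times in $[0,n)$ at which $\xi$ and $\xi'$ differ has at most $4n/\ell+m_{j,\ell}$ elements. This is at most $5n/\ell$ for large $n$, and there are at most $2^{nH(5/\ell)}$ subsets of $[0,n)$ of at most that size.

Let $\kappa=\prod_{c<j}\min_\alpha P_c(\alpha)$. For a given $D$, the set of all $\xi'$ that agree with $\xi$ at the times in $[0,n)\setminus D$ has measure at most $\kappa^{-\#D}\nu_j[\xi|_n]$. Let $\nu$ be the normalized image of $\nu_j|_{\Gamma_j}$ under $\pi\circ U_j$. By \eqref{eq:lln}, every $x\in K_j$ satisfies
\[
-\log\nu(B_n(x,t))\ge I_j(n)-n\Big(H(5/\ell)+\frac5\ell\log\frac1\kappa\Big)-o(n).
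\]
The bracket tends to zero as $\ell\to\infty$, so Theorem~\ref{thm:FH} gives (4).
\end{proof}

\section{Scrambled sets and their topological entropy}

We begin with the upper bounds, which hold for arbitrary sets.

\begin{lemma}\label{lem:upper}
Let $y\in X$ and $S\subset X$. If $\Phi^*(x,y)\ge q$ for all $x\in S$, then $h^B(S)\le(1-q)h(f)$. If $\Phi(x,y)\ge p$ for all $x\in S$, then $h^P(S)\le(1-p)h(f)$.
\end{lemma}

\begin{proof}
Fix $\eps>0$. Let $N_k$ be the least size of a cover of $X$ by sets of $\rho_k$-diameter less than $\eps$. This sequence is submultiplicative, so $h_\eps=\lim_k\frac1k\log N_k$ exists and is finite, and $h_\eps\le h(f)$. Fix $k$, and choose $t>0$ such that $\rho(u,v)<t$ implies $\rho_{2k}(u,v)<\eps/2$. For $\alpha<1$ let
\[
X_n=\{x\in X:\#(C_t(x,y)\cap[0,n))\ge\alpha n\}.
\]
Cover $[0,n)$ by $\lceil n/k\rceil$ consecutive blocks of length $k$. If a block meets $C_t(x,y)$, then the orbits of $x$ and $y$ are $\eps/2$-close throughout the next block. For $x\in X_n$ this leaves at most $(1-\alpha)n/k+2$ blocks on which they may fail to be $\eps/2$-close. Record which blocks these are, and for each of them a member of the cover that contains the iterate of $x$ at the start of the block. Points with the same record are at $\rho_n$-distance less than $\eps$. The number of records is at most
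\[
2^{\lceil n/k\rceil}N_k^{(1-\alpha)n/k+2}\le 2N_k^2\,2^{s'n},\qquad s'=\frac{1+(1-\alpha)\log N_k}{k}.
\]
Let $s>s'$.

In the first case take $\alpha<q$. Then $S\subset\bigcup_{n\ge N}X_n$ for every $N$, and therefore $M^s_\eps(S)=0$. In the second case take $\alpha<p$. Then $S$ is covered by the sets $S_N=\bigcap_{n\ge N}X_n$. For $n\ge N$, disjoint $\rho_n$-balls of radius $\eps$ centred in $S_N$ have centres with different records. Hence $P^s_\eps(S_N)=0$ for every $N$, and $\mathcal P^s_\eps(S)=0$. Letting $\alpha$ tend to $q$ or $p$, and $k\to\infty$, we bound the critical exponents at scale $\eps$ by $(1-q)h_\eps$ and $(1-p)h_\eps$.
\end{proof}

Now we can prove the main theorem.

\begin{theorem}\label{thm:main}
Let $(X,f)$ be a dynamical system, and let $0\le p\le q\le1$ with $p<1$.
\begin{enumerate}
\item Every $(p,q)$-scrambled set $S$ satisfies
\[
h^B(S)\le(1-q)h(f),\qquad h^P(S)\le(1-p)h(f).
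\]
\item If $\mu$ is an ergodic measure with $h_\mu(f)\in(0,\infty]$, then every Borel set $A$ with $\mu(A)>0$ contains a $(p,q)$-scrambled Cantor set $K$ with
\[
h^B(K)\ge(1-q)h_\mu(f),\qquad h^P(K)\ge(1-p)h_\mu(f).
\]
If $p<q$, then $K$ can be chosen uniformly $(p,q)$-scrambled.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Lemma~\ref{lem:upper} with any $y\in S$.

For (2), put $Q_\alpha=\bigcup_{m\ge0}\big[m^2,m^2+\lfloor\alpha(2m+1)\rfloor\big)$ for $\alpha\in[0,1]$. These sets increase with $\alpha$, and $\#(Q_\alpha\cap[0,n))=\alpha n+O(\sqrt n)$. Let $\Delta_k=[k!,(k+1)!)$ for $k\ge1$. Put $\alpha_k=q$ if $k\equiv0\pmod3$, and $\alpha_k=p$ otherwise. Define
\[
J=J(p,q)=\bigcup_{k\ge1}(Q_{\alpha_k}\cap\Delta_k)\ \cup\ \bigcup_{m\ge1}[2^m,2^m+m).
\]
This set is coarse. The second union has density zero and makes it thick. Only $O(\log n)$ of the intervals $\Delta_k$ meet $[0,n)$, so
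\[
\#(J\cap[0,n))=\sum_k\alpha_k\,\#(\Delta_k\cap[0,n))+o(n).
\]
Since $\Delta_k$ fills the proportion $k/(k+1)$ of $[0,(k+1)!)$, we get $\ld(J)=p$ and $\ud(J)=q$.

If $p=q$, let $W=\emptyset$. If $p<q$, let $W$ be the union of the $\Delta_k$ with $k\equiv1\pmod3$, and choose the numbers $e_c$ so that $e_0<(q-p)h_\mu(f)$. Apply Theorem~\ref{thm:construction} with $J_j=J$ for all $j$. Its conclusions (1) and (2) show that distinct points of $K$ are proximal and have $\Phi=\ld(J)=p$ and $\Phi^*=\ud(J)=q$.

If $p=q$, then $I_j(n)/n\to(1-p)s_j$. If $p<q$, then $I_j(n)=\sum_k\lambda_k\#(\Delta_k\cap[0,n))+o(n)$, where $\lambda_k$ equals
\[
(1-q)s_j,\qquad(1-p)(s_j-e_0),\qquad(1-p)s_j
\]
for $k\equiv0,1,2\pmod3$ respectively. For large $j$ we have $e_0<(q-p)s_j$, so the middle value lies between the other two. In both cases, for large $j$,
\[
\liminf_nI_j(n)/n=(1-q)s_j,\qquad\limsup_nI_j(n)/n=(1-p)s_j.
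\]
As $s_j\to h_\mu(f)$, conclusion (4) gives the entropy bounds.

Finally, let $p<q$ and $\eta>0$, and take $t$ from conclusion (3). Along $n=(k+1)!$ with $k\equiv1\pmod3$, the proportion of $[0,n)$ filled by $W$ tends to $1$, and the proportion filled by $J$ tends to $p$. Hence $F_{xx'}(t)\le p+\eta$ for all distinct $x,x'\in K$.
\end{proof}

The sets $J$ and $W$ are common to all pairs. So for $(p,q)=(0,1)$ the same $K$ is scrambled for tuples. Any finitely many points of $K$ are simultaneously $t$-close on a set of upper density one. They are also pairwise $t$-separated on a set whose upper density tends to one as $t\to0^+$.

Combining Theorem~\ref{thm:main} with the variational principle and Lemma~\ref{lem:upper}, we obtain:

\begin{corollary}\label{cor:sup}
Let $h(f)>0$, and let $0\le p\le q\le1$ with $p<1$. Then
\[
\sup_Sh^B(S)=(1-q)h(f),\qquad\sup_Sh^P(S)=(1-p)h(f),
\]
where $S$ runs over all $(p,q)$-scrambled sets, or only over the Cantor ones. In particular, $h(f)$ is the supremum of the packing entropies of DC$2$-scrambled Cantor sets, and also the supremum of the Bowen entropies of Li--Yorke scrambled Cantor sets. If there is an ergodic measure of maximal entropy, then all these suprema are attained, the two displayed ones by the same Cantor set. Every DC$2$-scrambled set has Bowen entropy zero.
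\end{corollary}

The last obstruction disappears for DC$3$. It disappears already for the stronger condition $\Phi<\Phi^*$, called DC$2\frac12$ in \cite{HRR}.

\begin{theorem}\label{thm:dc3}
If $\mu$ is ergodic and $h_\mu(f)>0$, then every Borel set of positive measure contains a Cantor set $K$ with $h^B(K)\ge h_\mu(f)$ such that $0=\Phi(x,x')<\Phi^*(x,x')$ for all distinct $x,x'\in K$. In particular, $K$ is DC$3$-scrambled.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:construction} with $W=\emptyset$ and the decreasing sets $J_j=J(0,1/j)$. A pair with larger rank $j$ has $\Phi=0$ and $\Phi^*=1/j$. So $F_{xx'}(t)<1/j\le F^*_{xx'}(t)$ for all small $t>0$. Moreover $h^B(K_j)\ge(1-1/j)s_j$, which tends to $h_\mu(f)$.
\end{proof}

\section{Distributional chaos of hereditary shifts}

We now return to hereditary shifts. The equivalence of the first two conditions below is proved in \cite{Kw}, where they are also shown to be equivalent to the failure of unique ergodicity and to DC$2$ and DC$3$ chaos.

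\begin{theorem}\label{thm:hereditary}
Let $X\subset\Omega_a$ be a hereditary subshift, and put $\delta=h(X)/\log a=\dim_HX=\dim_PX$. The following conditions are equivalent.
\begin{enumerate}
\item $h(X)>0$.
\item There are $x,y\in X$ and $t>0$ with $F_{xy}(t)<1$.
\item For all $0\le p\le q\le1$ with $p<1$ there is a $(p,q)$-scrambled Cantor set $K\subset X$ with $\dim_HK=(1-q)\delta$ and $\dim_PK=(1-p)\delta$.
\item $X$ contains a DC$2$-scrambled Cantor set of packing dimension $\delta$.
\item $X$ contains a DC$3$-scrambled Cantor set of Hausdorff dimension $\delta$.
\end{enumerate}
No $(p,q)$-scrambled set has a larger Hausdorff or packing dimension than the set in \textup{(3)}.
\end{theorem}

\begin{proof}
Theorems~\ref{thm:main} and~\ref{thm:dc3}, applied to an ergodic measure of maximal entropy, show that (1) implies (3) and (5), and give the last assertion. Condition (4) follows from (3) with $(p,q)=(0,1)$. Each of (4) and (5) implies (2).

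Assume (2). Then $x$ and $y$ differ on a set of positive upper density. So for some $\gamma>0$ one of them has at least $\gamma n$ nonzero symbols among the first $n$, for infinitely many $n$. Replacing any of these symbols by zeros gives at least $2^{\gamma n}$ words of length $n$ in $X$. Hence $h(X)\ge\gamma$.
\end{proof}

These conditions hold for every beta shift. By \cite{Kw} they hold for the spacing shift with set of allowed distances $P$ exactly when the complement of $P$ is not a set of Poincar\'e recurrence.

For DC$1$ we use heredity directly. For a subshift $Z$ let $\tilde Z$ be its \emph{hereditary closure}, the subshift of all $u$ with $u\le z$ for some $z\in Z$.

\begin{theorem}\label{thm:dc1}
Let $X\subset\Omega_a$ be hereditary, and let $Z\subset X$ be a subshift with $0^\infty\notin Z$. Then $X$ contains a DC$1$-scrambled Cantor set $K$ with $h^P(K)\ge h(\tilde Z)>0$. Consequently, a hereditary shift is non-proximal if and only if it has a DC$1$-scrambled Cantor set of positive packing dimension. If $X=\tilde Z$, this set can be chosen of full packing dimension.
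\end{theorem}

\begin{proof}
For some $k$ the word $0^k$ does not occur in $Z$, so $h(\tilde Z)\ge1/k$. Let $\mu$ be an ergodic measure of maximal entropy for $\tilde Z$. As before, $\Delta_m=[m!,(m+1)!)$, and congruences are modulo $3$. For $u\in\tilde Z$ let $\psi(u)$ agree with $u$ on the intervals $\Delta_m$ with $m\equiv0$ and vanish elsewhere. Put $V=\psi(\tilde Z)$ and $\nu=\psi_*\mu$.

Let $n=(m+1)!$ with $m\equiv0$. The words $u|_n$ with a given value of $\psi(u)|_n$ differ only below time $m!$, so there are at most $a^{m!}$ of them. Hence for $\eps>0$ the set of $u$ with
\[
\nu[\psi(u)|_n]>2^{\eps n}a^{m!}\mu[u|_n]
\]
has $\mu$-measure at most $2^{-\eps n}$. As $m!=o(n)$, the Borel--Cantelli lemma and the Shannon--McMillan--Breiman theorem give
\begin{equation}\label{eq:dc1}
\limsup_n-\tfrac1n\log\nu[v|_n]\ge h(\tilde Z)\quad\text{for $\nu$-almost every }v.
\end{equation}
In particular $\nu$ has no atoms.

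For $v\in V$ let $z(v)$ be the lexicographically least $z\in Z$ with $z\ge v$. This map is Borel, since for each word $w$ the set of $v$ lying below a point of $Z\cap[w]$ is closed. Let $(i_m,\alpha_m)$, for $m\equiv2$, run through every pair of a time and a symbol infinitely often. Define $\Psi(v)$ by modifying $v$ as follows: on each $\Delta_m$ with $m\equiv2$ and $v_{i_m}=\alpha_m$, replace the zeros by the corresponding symbols of $z(v)$. Then $\Psi(v)\le z(v)$, so $\Psi(v)\in X$.

Let $v\ne v'$. Both $\Psi(v)$ and $\Psi(v')$ vanish on all $\Delta_m$ with $m\equiv1$, so this pair has $\Phi^*=1$. On infinitely many $\Delta_m$ with $m\equiv2$, one of them vanishes and the other contains no $0^k$. So $F_{\Psi(v)\Psi(v')}(a^{-k})=0$, and the pair is DC$1$.

By Lusin's theorem $\Psi$ is continuous on a Cantor set $\Gamma\subset V$ with $\nu(\Gamma)>0$. Put $K=\Psi(\Gamma)$. Since $\Psi(v)|_n$ determines $v|_n$, the normalized image of $\nu|_\Gamma$ also satisfies \eqref{eq:dc1}. Theorem~\ref{thm:FH} gives $h^P(K)\ge h(\tilde Z)$.

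Finally, by \cite{Kw} a non-proximal hereditary shift has a minimal set $Z\ne\{0^\infty\}$, and a proximal one is not DC$1$-chaotic. This gives the remaining assertions.
\end{proof}

In general $h(\tilde Z)$ cannot be replaced by any fixed positive fraction of $h(X)$.

\begin{theorem}\label{thm:nodc1}
There is $\gamma>0$ such that for every $k\ge1$ some non-proximal hereditary shift $X$ has $h(X)\ge\gamma$, while the largest packing entropy of a DC$1$-scrambled subset of $X$ is $1/k$.
\end{theorem}

\begin{proof}
By \cite{Kw}, where an example of K\v{r}\'{\i}\v{z} is used, there is a spacing shift $X_0$ of entropy $\gamma>0$ that is not DC$1$-chaotic. Let $Z$ be the orbit of $(10^{k-1})^\infty$, and put $X=X_0\cup\tilde Z$. Then $h(\tilde Z)=1/k$. A DC$1$-scrambled set meets $X_0$ in a countable set, so its packing entropy is at most $1/k$. Theorem~\ref{thm:dc1} shows that this value is attained.
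\end{proof}

\section{Final remarks and an open problem}

The suprema in Corollary~\ref{cor:sup} need not be attained when there is no measure of maximal entropy. Take the disjoint union of the beta shifts with $\beta=2-1/k$, $k\ge2$, and compactify it by a fixed point. This system has entropy $1$. Every set of mutually proximal points lies in one component, and each component has entropy less than $1$. By Theorem~\ref{thm:main}(1), no $(p,q)$-scrambled set has packing entropy $1-p$.

The assumption $p<q$ cannot be dropped from the uniformity statement in Theorem~\ref{thm:main}. The next result shows this for $p=q=0$ in the full shift. Its proof uses a sequential coupling in the manner of Marton \cite{M}.

\begin{theorem}
If $K\subset\Omega_2$ is compact and $\dim_HK=1$, then for every $t>0$
\[
\sup\{F_{xy}(t):x,y\in K,\ x\ne y\}=1.
\]
\end{theorem}

\begin{proof}
Let $0<\eps<1$. By Frostman's lemma $K$ carries a probability measure giving each cylinder of length $n$ mass $O(2^{-(1-\eps)n})$. It has no atoms. Conditioning it on two disjoint cylinders of positive measure, we get measures $\nu$ and $\nu'$ with the same property and disjoint supports.

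Generate $x$ with law $\nu$ and $y$ with law $\nu'$ symbol by symbol, using one uniform random variable for both at each step. If $\alpha_i$ and $\alpha'_i$ are the conditional probabilities of $x_i=1$ and $y_i=1$ given the past, then $x_i\ne y_i$ has conditional probability $|\alpha_i-\alpha'_i|$. By the strong law for martingale differences of bounded variance, almost surely
\begin{align*}
\sum_{i<n}H(\alpha_i)&=-\log\nu[x|_n]+o(n)\ge(1-\eps)n-o(n),\\
\#\{i<n:x_i\ne y_i\}&=\sum_{i<n}|\alpha_i-\alpha'_i|+o(n).
\end{align*}
The first estimate also holds for $\alpha'_i$. Since $1-H(\alpha)\ge2(\alpha-\frac12)^2$, the Cauchy--Schwarz inequality shows that $x$ and $y$ differ on a set of upper density at most $\sqrt{2\eps}$. If $k\ge1$ and $2^{-k}<t$, then $F_{xy}(t)\ge1-k\sqrt{2\eps}$. Now let $\eps\to0$.
\end{proof}

Theorem~\ref{thm:dc1} gives the exact size of the largest DC$1$-scrambled sets for hereditary closures of subshifts without $0^\infty$, and for the examples of Theorem~\ref{thm:nodc1}. We have not determined it in general.

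\begin{description}
\item[Problem] Compute the supremum of the packing entropies of DC$1$-scrambled sets in an arbitrary non-proximal hereditary shift.
\end{description}

\begin{thebibliography}{99}

\bibitem{A} T. Austin, \emph{Measure concentration and the weak Pinsker property}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{128} (2018), 1--119.

\bibitem{BGKM} F. Blanchard, E. Glasner, S. Kolyada and A. Maass, \emph{On Li--Yorke pairs}, J. Reine Angew. Math. \textbf{547} (2002), 51--68.

\bibitem{D} T. Downarowicz, \emph{Positive topological entropy implies chaos DC2}, Proc. Amer. Math. Soc. \textbf{142} (2014), 137--149.

\bibitem{DL} T. Downarowicz and Y. Lacroix, \emph{Measure-theoretic chaos}, Ergodic Theory Dynam. Systems \textbf{34} (2014), 110--131.

\bibitem{FHYZ} C. Fang, W. Huang, Y. Yi and P. Zhang, \emph{Dimensions of stable sets and scrambled sets in positive finite entropy systems}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 599--628.

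\bibitem{FH} D.-J. Feng and W. Huang, \emph{Variational principles for topological entropies of subsets}, J. Funct. Anal. \textbf{263} (2012), 2228--2254.

\bibitem{HRR} J. Hant\'akov\'a, S. Roth and Z. Roth, \emph{On the weakest version of distributional chaos}, arXiv:1412.6928.

\bibitem{HLY} W. Huang, J. Li and X. Ye, \emph{Stable sets and mean Li--Yorke chaos in positive entropy systems}, J. Funct. Anal. \textbf{266} (2014), 3377--3394.

\bibitem{Kw} D. Kwietniak, \emph{Topological entropy and distributional chaos in hereditary shifts with applications to spacing shifts and beta shifts}, Discrete Contin. Dyn. Syst. \textbf{33} (2013), 2451--2467.

\bibitem{LCZ} Z. Lin, E. Chen and X. Zhou, \emph{Mean Li--Yorke chaos and multifractal analysis on subshifts}, arXiv:2111.06557.

\bibitem{M} K. Marton, \emph{Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration}, Ann. Probab. \textbf{24} (1996), 857--866.

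\bibitem{O} D. Ornstein, \emph{Bernoulli shifts with the same entropy are isomorphic}, Adv. Math. \textbf{4} (1970), 337--352; \emph{Two Bernoulli shifts with infinite entropy are isomorphic}, Adv. Math. \textbf{5} (1970), 339--348.

\bibitem{X} J. Xiong, \emph{Hausdorff dimension of a chaotic set of shift of a symbolic space}, Sci. China Ser. A \textbf{38} (1995), 696--708.

\bibitem{YCL} D. Yuan, E. Chen and Z. Lin, \emph{Hausdorff measure of sets of distributional chaotic pairs for shift maps}, arXiv:1911.09897.

\end{thebibliography}
\end{document}
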